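\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Convexity is necessary for one-third stability]{Convexity is necessary for one-third $W_2$-stability of Brenier maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenier maps from a log-concave source are $1/3$-H\"older in the $W_2$-distance between bounded targets, and the potentials are Lipschitz if the source is strongly log-concave. We show that in dimension $d\geqslant3$ smoothness cannot replace convexity in either estimate. If a locally bounded, almost everywhere continuous density has non-convex support, then no exponent above $2/7$ holds for the maps and none above $4/7$ for the potentials. Thus the uniform measure on a bounded domain with null boundary satisfies the one-third estimate exactly when the closure of the domain is convex. Both estimates also fail for a well-separated mixture of two Gaussians, for analytic positive densities on a ball, and for smooth compactly supported perturbations of the Gaussian. On spherical shells and for suitable smooth densities, the best exponents tend to $1/4$ and $1/2$ as $d\to\infty$. The proof builds a self-similar family of power cells that transmits mass like a series circuit.
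\end{abstract}
\maketitle

\section{Introduction and main results}

Quantitative stability of Brenier maps under changes of the target was developed in \cite{Be,MDC,DM,LMe}. For targets in a fixed ball, two exponents are now available under weak assumptions on the source. The maps are $1/4$-H\"older in $W_1$ for every bounded, compactly supported density \cite{Me}; see also \cite{Fo,Ru2}. They are $1/4$-H\"older in $W_2$ for every density of bounded variation with finite second moment \cite[Theorem 1]{WW1}. The potentials are $1/2$-H\"older in $W_1$ when the density is bounded above and below on a John domain \cite{LMe}.

Convexity improves both exponents. For the uniform measure on a convex body, \cite{OA} proved that the potentials are Lipschitz in $W_2$ and that the maps are $1/3$-H\"older. Ruan \cite{Ru} and Letrouit and Manole \cite{LMa} obtained the Lipschitz estimate, with its sharp constant, for strongly log-concave sources. Wang and Wang \cite{WW2} extended the one-third estimate to all log-concave sources.

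The weaker exponents survive bounded changes of the density and gluing of convex pieces. One may therefore ask whether the improved ones hold for every regular source. The known obstructions do not answer this. Letrouit \cite{Le} constructed a highly unstable unbounded density, and uniform sources for which the map exponent is at most $1/3$. The source with exponent $1/4$ in \cite{WW1} has unbounded, disconnected support. The failures of Lipschitz potential stability in \cite{LMa,WW2} concern log-concave sources with unbounded support, whose maps are still $1/3$-H\"older. To our knowledge the question was open for a Gaussian mixture, for a spherical shell, and for a smooth positive density on a ball.

This article gives a negative answer in every dimension $d\geqslant3$. The obstruction is local: it is enough that the density along one segment is much larger near the two ends than in between. Around such a segment we build a nested family of power cells. A small change of the intercepts sends mass through very many cells in series, and each of them gains mass at one end of the segment and loses it at the other. By duality, tiny displacements of the corresponding target atoms add up to a large change of the potential.

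We work with finite cells, as in \cite{OA,Ru}. The duality step is a finite-difference form of the identity between mass derivatives and barycenter derivatives in \cite[Section 4]{Ru}; continuous versions appear in \cite{LMa,WW2}. The view of the cells as a weighted graph goes back at least to \cite{KMT}, and the acyclicity of the mass exchange was used in \cite{BK}. The new ingredients are the nested construction and the estimate that carries the mass exchange from one generation to the next, Proposition \ref{prop:transmit}.

\subsection{Notations}

The source $\rho=f\,dx$ is a probability on $\R^d$ with finite second moment. For convex $1$-Lipschitz functions $u,\tilde u$ put $\mu=(\nabla u)_\#\rho$ and $\nu=(\nabla\tilde u)_\#\rho$, so that $T_\mu=\nabla u$ and $T_\nu=\nabla\tilde u$ are the Brenier maps. We denote by $\alpha(\rho)$ and $\beta(\rho)$ the suprema of the exponents $\alpha,\beta\geqslant0$ for which, respectively,
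\[
\|T_\mu-T_\nu\|_{L^2(\rho)}\leqslant CW_2(\mu,\nu)^{\alpha},\qquad
\Var_\rho(u-\tilde u)^{1/2}\leqslant CW_2(\mu,\nu)^{\beta}
\]
hold for all such pairs with a constant $C$ independent of the pair. An invertible affine change of $x$ acts linearly on the gradients, so it changes these quantities only by bounded factors.

Put $d_2=1$ and $d_n=2$ for $n\geqslant3$. The unit vectors $\theta_1,\dots,\theta_n\in\R^{d_n}$ are the vertices of a regular $n$-gon $\Delta_n$. For $n=2$ this means $\Delta_2=[-1,1]$.

\subsection{Main results}

For small $\tau>0$ let
\[
V_j=\{\bar s\in\Delta_n:\bar s\cdot\theta_j\geqslant1-\tau\}\quad(1\leqslant j\leqslant n),\qquad V_0=\Delta_n\setminus(V_1\cup\dots\cup V_n).
\]
We say that $\rho$ has an \emph{$(n,\tau)$-gap} if there is an injective affine map $\iota:\R^{d_n}\to\R^d$ such that $f$ is bounded near $\iota(\Delta_n)$, is continuous at $\iota(\bar s)$ for almost every $\bar s\in\Delta_n$, and
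\begin{equation}\label{eq:gap}
\int_{V_0}f\circ\iota\,d\bar s<\tau\min_{1\leqslant j\leqslant n}\int_{V_j}f\circ\iota\,d\bar s .
\end{equation}

\begin{theorem}[Instability across a gap]\label{thm:main}
Let $n\geqslant2$ and $\gamma>0$. There are $\tau>0$ and $Q>1$ with the following property. Suppose that $d\geqslant n+d_n$ and that $\rho$ has an $(n,\tau)$-gap. Then there are $c,C>0$ and, for every $L\geqslant1$, convex $1$-Lipschitz functions $u_L,\tilde u_L$ with finitely supported gradient laws $\mu_L,\nu_L$, such that
\begin{gather*}
W_p(\mu_L,\nu_L)\leqslant CQ^{-(2n-1+1/p)L}\qquad(1\leqslant p\leqslant\infty),\\
\|T_{\mu_L}-T_{\nu_L}\|^2_{L^2(\rho)}\geqslant cQ^{-(n+\gamma)L},\qquad
\Var_\rho(u_L-\tilde u_L)^{1/2}\geqslant cQ^{-(n+\gamma)L}.
\end{gather*}
Consequently
\[
\alpha(\rho)\leqslant\frac{n+\gamma}{4n-1},\qquad \beta(\rho)\leqslant\frac{2(n+\gamma)}{4n-1}.
\]
\end{theorem}

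\begin{theorem}[Convexity of the support is necessary]\label{thm:convex}
Let $d\geqslant3$, and let $f$ be locally bounded and almost everywhere continuous. If the support of $\rho$ is not convex, then $\alpha(\rho)\leqslant2/7$ and $\beta(\rho)\leqslant4/7$.

In particular, let $\rho$ be uniform on a bounded open set $\Omega$ with $|\partial\Omega|=0$. Then one-third stability of the maps, Lipschitz stability of the potentials, and convexity of $\overline\Omega$ are equivalent.
\end{theorem}

\begin{theorem}[Smooth sources]\label{thm:smooth}
Let $d\geqslant3$, $n=\max\{2,d-2\}$ and $\gamma>0$.

(i) For all large $R$, the mixture $\rho=\frac12N(-Re_1,I_d)+\frac12N(Re_1,I_d)$ has $\alpha(\rho)\leqslant\frac27+\gamma$ and $\beta(\rho)\leqslant\frac47+\gamma$.

(ii) Let $\chi\in C_c^\infty(\R^d)$ equal $|x|^2$ on the unit ball. Let $f$ be proportional either to $e^{R|x|^2}1_{\{|x|<1\}}$ or to $e^{-|x|^2/2+R\chi(x)}$. For all large $R$,
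\[
\alpha(\rho)\leqslant\frac n{4n-1}+\gamma,\qquad\beta(\rho)\leqslant\frac{2n}{4n-1}+\gamma.
\]

(iii) For the uniform measure on any shell $\{a<|x|<b\}$ with $0<a<b$, the bounds in (ii) hold with $\gamma=0$.
\end{theorem}

The second density in (ii) satisfies a logarithmic Sobolev inequality, by the Holley--Stroock perturbation principle. Hence the Lipschitz estimate of \cite{Ru,LMa}, unlike the Poincar\'e inequality that it strengthens, obeys no such principle.

\section{Calculations on nested cells}\label{sec:cells}

Fix $n\geqslant2$. From now on $c,C$ and the constants in $O(\cdot)$ depend only on $n$, and $c_K,C_K$ only on $n$ and $K$. The constants $c_*,C_*$ may depend on all the fixed parameters and on the source. They never depend on the number $L$ of generations or on the integer $J$ of Lemma \ref{lem:masses}.

We choose a large odd integer $K$, then a small $\eta>0$ depending on $K$, and then any odd integer $m\geqslant3$. Put
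\begin{equation}\label{eq:par}
Q=100K^5m,\qquad\lambda=\eta Q^{3-2n},\qquad\epsilon=\eta\lambda Q^{-2}=\eta^2Q^{1-2n},\qquad\tau=\lambda^2/2 .
\end{equation}
The pattern repeated in each generation is the following tree, constructed in Appendix \ref{app:tree}. We write $\dist$ for its graph distance.

\begin{lemma}\label{lem:tree}
There are a tree with vertex set $Y\subset\Z^n$, a subset $Y^*\subset Y$ and two vertices $\ea,\eb\notin Y^*$, with $c_KQ^{n-1}\leqslant\#Y^*\leqslant\#Y\leqslant Q^{n-1}$, such that the following hold.
\begin{itemize}
\item[(T1)] The edges are parallel to the axes and have length at most $3K^2$. Two consecutive vertices on an axis-parallel line are joined by an edge.
\item[(T2)] Let $y\in Y^*$. The points $y\pm e_i$ belong to $Y\setminus Y^*$, and each $y'\in Y$ has at most one coordinate with $|y_i'-y_i|=1$. The path from $\ea$ to $\eb$ passes through $y$, using there one edge parallel to $e_1$ and one parallel to $e_2$.
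\item[(T3)] If $y-y'$ is not a multiple of $e_j$, then $\dist(y,y')\leqslant C_KQ^{n-2}\max_{i\neq j}|y_i-y_i'|$.
\item[(T4)] Each $y\in Y$ has $|y|_\infty\leqslant Q/2-Q/(4K)$ and $y_1,y_2\leqslant-Q/2+Q/K$.
\item[(T5)] If $y\neq\ea$, then $\ea_2-y_2\geqslant1$, $|\ea_1-y_1|\leqslant CK^2(\ea_2-y_2)$, and $|\ea_i-y_i|\leqslant CK^{-2}(\ea_2-y_2)$ for $i\geqslant3$. If $y\neq\eb$, then $\eb_1-y_1\geqslant1$ and $|\eb_i-y_i|\leqslant CK^{-2}(\eb_1-y_1)$ for $i\geqslant2$.
\end{itemize}
\end{lemma}

\subsection{Coordinates}

Let $\rho$ have an $(n,\tau)$-gap, with $d\geqslant n+d_n$. After an affine change of variables, $\iota(\bar s)=(\bar s,0)$. Write $x=(s,z)\in\R^{d-n}\times\R^n$, and let $\bar s$ consist of the first $d_n$ coordinates of $s$.

Choose $t_j\in(1-\tau,1]$ so that, for $\Delta'=\{\bar s\in\Delta_n:\bar s\cdot\theta_j\leqslant t_j\ \forall j\}$, all the integrals of $f\circ\iota$ over $V_j\cap\Delta'$, $j\geqslant1$, equal the minimum in \eqref{eq:gap}. For small $r>0$ put
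\[
\Pi=\Delta'\times[-r,r]^{d-n-d_n},\qquad\mathcal T=\Pi\times[-5r,5r]^n,\qquad S_j=\{s\in\Pi:\bar s\in V_j\}\quad(0\leqslant j\leqslant n).
\]
We also write $S_j$ for $S_j\times\R^n$. Let $\ell_i(s)=1+\lambda-\bar s\cdot\theta_i$. Then $\lambda\leqslant\ell_i\leqslant3$ on $\Pi$, and
\begin{equation}\label{eq:ell}
|\bar s-\theta_j|\leqslant\lambda,\qquad\ell_j\leqslant2\lambda,\qquad\ell_i\geqslant c\ \ (i\neq j)\qquad\text{on }S_j,\ j\geqslant1 .
\end{equation}
Over $\Pi$ we use the coordinates $(s,\zeta)$ given by $z_i=r\ell_i(s)\zeta_i$. Thus $dx=r^n\prod_i\ell_i\,ds\,d\zeta$. The product $\prod_i\ell_i$ lies between $c\lambda$ and $C\lambda$ on $S_j$ for $j\geqslant1$, and is at most $C$ on $S_0$.

As $r\to0$, the essential supremum and infimum of $f(\bar s,\cdot)$ over $[-5r,5r]^{d-d_n}$ converge boundedly to $f(\bar s,0)$ for almost every $\bar s\in\Delta_n$. By \eqref{eq:gap} we can therefore fix $r$, a constant multiple $\sigma$ of $\rho$, a compact polytope $\Pi'\subset\operatorname{int}\Pi$ and bounded functions $f^\pm(s)\geqslant0$ as follows. The density $f$ is bounded on $\mathcal T$, and
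\begin{equation}\label{eq:sigma}
\begin{gathered}
f^-(s)\,ds\,d\zeta\leqslant d\sigma\leqslant f^+(s)\,ds\,d\zeta\qquad\text{on }\{s\in\Pi,\ |\zeta|_\infty\leqslant1\},\\
\int_{S_j\cap\Pi'}f^-ds\geqslant1,\quad\int_{S_j}f^+ds\leqslant C\quad(j\geqslant1),\qquad\int_{S_0}f^+ds\leqslant C\lambda .
\end{gathered}
\end{equation}
From now on ``mass'' refers to $\sigma$. By \eqref{eq:ell} and \eqref{eq:sigma}, for $0\leqslant j\leqslant n$ and $1\leqslant i\leqslant n$,
\begin{equation}\label{eq:side}
\int_{S_j}\frac{f^+}{\ell_i}\,ds\leqslant C\quad\text{if }i\neq j,\qquad\int_{S_i}\frac{f^+}{\ell_i}\,ds\leqslant\frac C\lambda .
\end{equation}

\subsection{The cells}

For $y\in\Z^n$ and $\xi\in\R^n$ let $\phi_y(\xi)=\sum_i\ell_i(s)(y_i\xi_i-y_i^2/2)$. Then
\begin{equation}\label{eq:vor}
\phi_y-\phi_{y'}=\tfrac12\sum_i\ell_i\big[(\xi_i-y_i')^2-(\xi_i-y_i)^2\big].
\end{equation}
Fix $L\geqslant1$. A \emph{node} is a word $A$ with letters in $Y^*$ and length $|A|\leqslant L$. Put $\zeta^\emptyset=\zeta$ and $F_\emptyset=0$. For a node $A$ with $|A|<L$ and for $y\in Y$, define
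\[
\xi^A=Q\zeta^A,\qquad\zeta^{Ay}=\xi^A-y,\qquad F_{Ay}=F_A+\epsilon^{|A|+1}\phi_y(\xi^A).
\]
Since $\ell_i\zeta_i=z_i/r$, these functions $F$ extend to affine functions of $x\in\R^d$.

The \emph{inner sites} are the nodes of length $L$ and the words $Ay$ with $y\in Y\setminus Y^*$. There are also $2n$ \emph{outer sites} $o_i^\pm$, with affine functions $F_{o_i^\pm}=\ell_i(\pm\zeta_i-\frac12)$. For a word $B$, let $[B]$ be the set of inner sites that begin with $B$, and put $U_B=\max_{v\in[B]}F_v$. Each node $A$ has $2n$ \emph{neighbours} $A_i^\pm$, namely $\emptyset_i^\pm=o_i^\pm$ and $(Ay)_i^\pm=A(y\pm e_i)$. For a node of length $k$,
\begin{align}
F_{A_i^\pm}-F_A&=\epsilon^k\ell_i\,(\pm\zeta_i^A-\tfrac12),\label{eq:nb}\\
F_v-F_A&=\epsilon^k\sum_i\ell_i\,(a_{v,i}\zeta_i^A+b_{v,i}),\qquad|a_{v,i}|,|b_{v,i}|\leqslant\eta\lambda\qquad(v\in[A]).\label{eq:sub}
\end{align}
The first formula follows from \eqref{eq:vor}. For the second, the $t$-th letter after $A$ contributes at most $\frac58\epsilon^tQ^{t+1}$ to each coefficient, and these terms sum to at most $\epsilon Q^2=\eta\lambda$.

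In particular, the slopes of the inner and outer sites are bounded uniformly in $L$, and their $z$-components are distinct. The $z$-component of an outer slope is at distance at least $1/(2r)$ from the others.

The remaining sites, called \emph{caps}, confine the construction to $\mathcal T$. Take a polytope $\Pi''$ with $\Pi'\subset\operatorname{int}\Pi''$ and $\Pi''\subset\operatorname{int}\Pi$. For each facet of $\Pi''\times[-4r,4r]^n$, the corresponding cap function is $\Lambda$ times the outward signed distance to the hyperplane of that facet. For large $\Lambda$, independent of $L$, the following hold.
\begin{itemize}
\item[(C1)] Outside $\mathcal T$, the largest cap function exceeds every inner and outer function by $2+|x|$.
\item[(C2)] On $\{s\in\Pi',\,|\zeta|_\infty\leqslant1\}$, every inner and outer function exceeds every cap function by $2$.
\item[(C3)] For $h\leqslant1$ and a node $A$ of length $k$, the points with $s\in\Pi$ and $|\zeta^A|_\infty\leqslant1$ at which some cap function is within $h$ of $U_A$ have mass at most $\lambda4^{-k}h$.
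\end{itemize}
The first two statements hold because the other functions are bounded by $C_*(1+|x|)$. In (C3), the caps depending on $z$ are at most $-\Lambda r$ and play no role. For fixed $\zeta$ the function $U_A$ is $C$-Lipschitz in $s$, so the other caps contribute mass at most $C_*\Lambda^{-1}hQ^{-kn}$.

Let $\W$ be the set of all sites and let $q\in[0,1]^\W$. We say that $v$ \emph{beats} $v'$ at $x$ if $F_v+q_v>F_{v'}+q_{v'}$ there. A site \emph{wins} in a set if no member of the set beats it. The \emph{cell} of $v$ is the set where it wins in $\W$. Ties occur on a null set, which we ignore. For a node $A$ let
\[
\omega_A=\osc\{q_v:v\in[A]\text{ or }v\text{ is a neighbour of }A\}.
\]
We call $q$ \emph{small} if $\omega_A\leqslant\eta\lambda\epsilon^{|A|+1}$ for all nodes. The vector $q=0$ is small.

\begin{lemma}[Location of the cells]\label{lem:loc}
Let $q$ be small, let $s\in\Pi$, and let $A$ be a node of length $k$.

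(i) If $|\zeta^A|_\infty\geqslant\frac12+\frac1{8K}$, some neighbour of $A$ beats all of $[A]$. If $|\zeta^A|_\infty\leqslant\frac12-\frac1{8K}$, every site of $[A]$ beats every neighbour.

(ii) If $k<L$ and a site of $[Ay]$ wins in $[A]$, then $\phi_y(\xi^A)\geqslant\max_{y'\in Y}\phi_{y'}(\xi^A)-C\eta\lambda$.

(iii) If $|\zeta^A|_\infty\leqslant\frac34$, the winner among the inner and outer sites is in $[A]$ or is a neighbour of $A$.

(iv) Let $k<L$ and $|\zeta^A|_\infty\leqslant1$. If $s\in S_1$ and $\zeta_2^A\geqslant-\frac12+\frac2K$, the winner in $[A]$ is $A\ea$. If $s\in S_j$ with $j\geqslant2$ and $\zeta_1^A\geqslant-\frac12+\frac2K$, it is $A\eb$.
\end{lemma}

\begin{proof}
\textbf{1}. Write $|\zeta^A|_\infty=\frac12+t$. By \eqref{eq:nb}, the largest $F_{A_i^\pm}-F_A$ is at least $\lambda t\epsilon^k$ if $t>0$, and at most $\lambda t\epsilon^k$ if $t<0$. By \eqref{eq:sub}, $|F_v-F_A|\leqslant C\eta\lambda\epsilon^k(1+|t|)$ on $[A]$. Since $\eta$ is small compared with $1/K$, (i) follows.

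\textbf{2}. Write $\xi=\xi^A$, and let $y'$ maximize $\phi_{y'}(\xi)$. If $y\in Y^*$, then $|\xi-y|_\infty\leqslant1$ by (i) applied to $Ay$. If $y'\in Y^*$, then $|\xi-y'|_\infty\leqslant\frac12$ by \eqref{eq:vor} and (T2). So in all cases \eqref{eq:sub} gives $F_v=F_A+\epsilon^{k+1}(\phi_y+O(\eta\lambda))$ on $[Ay]$, and likewise on $[Ay']$. As $q$ is small, (ii) follows.

\textbf{3}. Statement (iii) is trivial for $\emptyset$. Assume it for $A$, and let $y\in Y^*$ and $|\xi-y|_\infty\leqslant\frac34$. By (T4), $|\zeta^A|_\infty\leqslant\frac12-\frac1{8K}$, so the winner lies in $[A]$ by (i).

Let $y'\in Y$ differ from $y$ and from all $y\pm e_i$. By (T2) there is a point $y^\circ\in\{y,y\pm e_i\}$ such that, in every coordinate where $y^\circ$ and $y'$ differ, $y_i^\circ=y_i$ and $|y_i'-y_i|\geqslant2$. Then $\phi_{y^\circ}-\phi_{y'}\geqslant\lambda/2$ by \eqref{eq:vor}. By (ii), no site of $[Ay']$ wins. This proves (iii) for $Ay$.

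\textbf{4}. In the first case of (iv), let $y\neq\ea$. By (T4), (T5) and \eqref{eq:ell},
\[
\phi_\ea-\phi_y=\sum_i\ell_i(\ea_i-y_i)\Big(\xi_i-\frac{\ea_i+y_i}2\Big)\geqslant Q(\ea_2-y_2)\Big(\frac cK-C\lambda K^2-\frac C{K^2}\Big)\geqslant c .
\]
Now apply (ii). The second case is the same, with $\eb$ and the first coordinate.
\end{proof}

The \emph{core} of $A$ is the set $\{s\in\Pi',\,|\zeta^A|_\infty\leqslant\frac12-\frac1{8K}\}$. The core of $Ay$ is contained in that of $A$. For small $q$, the lemma together with (C1) and (C2) shows that
\begin{equation}\label{eq:core}
\text{the cells of $[A]$ cover the core of $A$ and lie in }\{s\in\Pi,\ |\zeta^A|_\infty\leqslant\tfrac12+\tfrac1{8K}\}.
\end{equation}

\section{Estimates of the mass exchange}

We raise the intercepts of $o_1^\pm$ while keeping the masses of all inner sites and caps fixed.

\begin{lemma}[Prescribed masses]\label{lem:masses}
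Let $0<h\leqslant\eta\lambda$ and $J\in\mathbb N$. There are $q^0=0,q^1,\dots,q^J\in[0,h]^\W$ with $0\leqslant q^{t+1}-q^t\leqslant h/J$, such that $q^t$ equals $th/J$ at $o_1^\pm$ and $0$ at the other outer sites. The cell masses $M_v^t$ are independent of $t$ unless $v$ is outer, and
\begin{equation}\label{eq:step}
\sum_v|M_v^{t+1}-M_v^t|\leqslant C_*h/J
\end{equation}
with $C_*$ independent of $h$.
\end{lemma}

\begin{proof}
\textbf{1}. Given $q^t$, minimize $\int\max_v(F_v+q_v^t+p_v)\,d\sigma-M^t\cdot p$ over the vectors $p\in[0,h/J]^\W$ that equal $h/J$ at $o_1^\pm$ and $0$ at the other outer sites. Put $q^{t+1}=q^t+p$. The partial derivative in $p_v$ at the minimizer is $M_v^{t+1}-M_v^t$.

Let $v$ not be outer. If $0<p_v<h/J$, the derivative vanishes. If $p_v=h/J$, it is nonpositive by minimality and nonnegative because the cell has grown. The case $p_v=0$ is symmetric.

\textbf{2}. The cells of $o_1^\pm$ grow and the other outer cells shrink, so it suffices to bound the gain of $v=o_1^\pm$. The convex function $D=\max_{v'\neq v}(F_{v'}+q_{v'}^t)-F_v-q_v^t$ is at most $-\lambda/4$ when $s\in\Pi'$ and $\zeta=\pm e_1$. Also $\{D\leqslant1\}\subset\mathcal T$ by (C1). The gained set lies in $\{0\leqslant D\leqslant h/J\}$, and Lemma \ref{lem:cvx}(i) gives \eqref{eq:step}.
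\end{proof}

In the rest of this section
\[
h=h_*Q^{-Ln},\qquad q=q^J,
\]
where $h_*>0$ is small and independent of $L$ and $J$. Let $w=w(x)$ be the winner at $x$ for the zero intercepts, and $w'=w'(x)$ the winner for $q$. If $w\neq w'$ we say that $x$ \emph{moves} from $w$ to $w'$. In that case
\begin{equation}\label{eq:move}
0<F_w(x)-F_{w'}(x)<q_{w'}-q_w .
\end{equation}
So no point moves out of a set of sites $\{v:q_v>t\}$. By \eqref{eq:step}, the mass that moves into it is at most $C_*h$. For a node $A$ define
\[
I_A=\sup_{t}\sigma\{x\text{ in the core of }A:q_w\leqslant t<q_{w'}\},\qquad\text{and put}\quad g_k=\lambda^{-1}(Q^n\epsilon)^{-k}.
\]
Then $I_{Ay}\leqslant I_A\leqslant C_*h$, and $g_k/g_{k+1}=\eta^2Q^{1-n}$.

\begin{lemma}\label{lem:res}
Let $A$ be a node of length $k<L$.

(i) $\osc_{[A]}q\leqslant CK^2\eta^2I_A/g_k$.

(ii) If $v\in[Ay]$ and $v'\in[Ay']$, then $|q_v-q_{v'}|\leqslant CK^2(1+\dist(y,y'))I_A/g_{k+1}$.

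(iii) If $y\in Y^*$, then $\omega_{Ay}\leqslant CI_A/g_{k+1}$.

Moreover $q$ is small.
\end{lemma}

\begin{proof}
\textbf{1}. Let $yy'$ be an edge of length $D$ parallel to $e_j$. We claim that
\begin{equation}\label{eq:link}
b:=\min_{[Ay']}q-\max_{[Ay]}q\leqslant CDI_A/g_{k+1}.
\end{equation}
We may assume $b>0$. Consider the box $\{s\in S_j\cap\Pi',\,|\xi^A-(y+y')/2|_\infty\leqslant\frac14\}$, which lies in the core of $A$. In this box every other vertex $y''$ has $\phi_{y''}\leqslant\max\{\phi_y,\phi_{y'}\}-\lambda/2$. If $y''$ is on the line through $y$ and $y'$, this follows from (T1) and \eqref{eq:vor}. Otherwise the margin is at least $c-C\lambda K^4$ by \eqref{eq:ell}.

By Lemma \ref{lem:loc}(ii) for the zero intercepts, $w\in[Ay]\cup[Ay']$ throughout the box. By the same statement, $\Theta=U_{Ay}-U_{Ay'}$ has opposite signs at $\xi_j^A=(y_j+y_j')/2\pm\frac18$. By \eqref{eq:sub}, $\Theta$ is strictly monotone in $\xi_j^A$, with Lipschitz constant at most $4D\lambda\epsilon^{k+1}$.

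At a point of the box where $0<\Theta<b$, we have $w\in[Ay]$ and
\[
F_{w'}+q_{w'}\geqslant U_{Ay'}+\min_{[Ay']}q>U_{Ay}+\max_{[Ay]}q\geqslant F_{w'}+\max_{[Ay]}q .
\]
Such a point is therefore counted in $I_A$ with $t=\max_{[Ay]}q$. Since $d\zeta=Q^{-(k+1)n}d\xi^A$, \eqref{eq:sigma} yields
\[
I_A\geqslant c\min\{Q^{-(k+1)n},\,g_{k+1}b/D\}.
\]
For small $h_*$ the first alternative contradicts $I_A\leqslant C_*h_*Q^{-Ln}$. This proves \eqref{eq:link}.

\textbf{2}. We argue by downward induction on $k$. For every $y\in Y$ we have $\osc_{[Ay]}q\leqslant I_A/g_{k+1}$: either $[Ay]$ is a single site, or (i) applies to $Ay$ and $CK^2\eta^2\leqslant1$. Adding these bounds and \eqref{eq:link} along a path of the tree gives (ii). Using only the unit edges at $y$ gives (iii). Finally (ii) and $\#Y\leqslant Q^{n-1}$ give (i).

\textbf{3}. We have $\omega_\emptyset\leqslant h$. For a node $A$ of length $k\geqslant1$, (iii) gives $\omega_A\leqslant C_*h/g_k\leqslant C_*h_*\epsilon^k$. So $q$ is small when $h_*$ is small.
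\end{proof}

For a node $A$ of length $k$ and $0\leqslant j\leqslant n$, put
\[
E_j(A)=\sigma(S_j\cap\{w'\in[A]\})-\sigma(S_j\cap\{w\in[A]\}),\qquad H_A=g_k\omega_A+4^{-k}h .
\]
Thus $E_j(A)$ is the net gain of $[A]$ over $S_j$, and $\sum_{j=0}^nE_j(A)=0$.

A point \emph{crosses} $A$ if exactly one of $w,w'$ belongs to $[A]$. The crossing is \emph{direct} if $s\in S_j$ for some $j\geqslant1$ and the other site is $A_j^\pm$. When $k<L$, a direct crossing is \emph{regular} if the site in $[A]$ is $A\ea$ in the case $j=1$, and $A\eb$ in the case $j\geqslant2$.

\begin{lemma}\label{lem:cross}
The points that cross $A$ have mass at most $CH_A$. Those whose crossing is not direct have mass at most $C\lambda H_A$. If $|A|<L$, those whose crossing is not regular have mass at most $CH_A/K$.
\end{lemma}

\begin{proof}
By \eqref{eq:core} and Lemma \ref{lem:loc}(iii), the site outside $[A]$ is a cap or a neighbour of $A$. By \eqref{eq:move} and (C3), caps account for mass at most $\lambda H_A$.

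If the site is $A_i^\pm$, then $|U_A-F_{A_i^\pm}|\leqslant\omega_A$ by \eqref{eq:move}. By \eqref{eq:nb} and \eqref{eq:sub}, the difference $U_A-F_{A_i^\pm}$ is monotone in $\zeta_i^A$ with slope at least $\epsilon^k\ell_i/2$ in absolute value. So these points meet each line in the direction $\zeta_i^A$ in length at most $4\omega_A/(\epsilon^k\ell_i)$. Their mass in $S_j$ is at most
\[
C\lambda g_k\omega_A\int_{S_j}\frac{f^+}{\ell_i}\,ds .
\]
The first two assertions follow from \eqref{eq:side}.

For a direct crossing in $S_j$ that is not regular, \eqref{eq:core} and Lemma \ref{lem:loc}(iv) confine one coordinate other than $\zeta_j^A$ to an interval of length $3/K$. This gives the additional factor $C/K$.
\end{proof}

Call a node $A$ \emph{good} if $H_A\leqslant C_1|E_1(A)|$. Here $C_1$ is a large constant, depending only on $n$, which is fixed before $K$. The next proposition is the central estimate. We put $(\varsigma_1,\dots,\varsigma_n)=(1,-1,0,\dots,0)$ and $c_1=|\theta_1-\theta_2|/4\leqslant\frac12$.

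\begin{proposition}[Transmission of the exchange]\label{prop:transmit}
The node $\emptyset$ is good. If $A$ is good and $|A|<L$, then for at least half of the $y\in Y^*$ the node $Ay$ is good and, for one choice of the sign,
\begin{equation}\label{eq:child}
\sum_{j=1}^n|E_j(Ay)\pm\varsigma_jE_1(A)|\leqslant c_1|E_1(A)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be good, of length $k<L$. Put $E=E_1(A)$, and let $\mathcal R$ be the mass of the crossings of $A$ that are not regular. By Lemma \ref{lem:cross}, $\mathcal R\leqslant CC_1|E|/K$.

\textbf{1}. We first show that $I_A\leqslant2|E|$. The regular crossings bring the net mass $E+O(\mathcal R)$ to $A\ea$. Since the total mass of $[A]$ is unchanged, they bring $-E+O(\mathcal R)$ to $A\eb$.

Let $\mathcal A=\{v\in[A]:q_v>t\}$. Its mass is unchanged, and no point moves from $\mathcal A$ to $[A]\setminus\mathcal A$. Hence the mass moving from $[A]\setminus\mathcal A$ to $\mathcal A$ equals the net loss of $\mathcal A$ through crossings. This is at most $|E|+C\mathcal R\leqslant2|E|$ for large $K$. In the core, both $w$ and $w'$ belong to $[A]$, so the claim follows.

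\textbf{2}. When $w,w'\in[A]$, let $y,y'\in Y$ be the letters that follow $A$ in $w,w'$. Call the point \emph{lateral} if $y\neq y'$ and either $s\in S_0$, or $s\in S_j$ with $j\geqslant1$ and $y'-y$ is not a multiple of $e_j$. We claim that
\begin{equation}\label{eq:lateral}
\int_{\text{lateral}}\dist(y,y')\,d\sigma\leqslant C_K\eta Q^{n-1}|E| .
\end{equation}
Fix $0\leqslant j\leqslant n$ and $i\neq j$. Consider the lateral points in $S_j$ for which $i$ maximizes $|y_i-y_i'|$ among the indices different from $j$. By (T3), $\dist(y,y')\leqslant C_KQ^{n-2}|y_i-y_i'|$; for $j=0$, apply (T3) with any index other than $i$. So \eqref{eq:move}, Lemma \ref{lem:res}(ii) and step 1 give
\[
0<F_w-F_{w'}\leqslant C_KQ^{n-2}|y_i-y_i'|\,|E|/g_{k+1}.
\]

Restrict to a line on which only $\xi_i^A$ varies. For $v\in[Ay]$, the slope of $F_v-F_A$ on this line is $\epsilon^{k+1}\ell_i(y_i+O(\eta\lambda))$. Hence $G=U_A-F_A$ is convex, and its derivative oscillates by at most $2Q\epsilon^{k+1}\ell_i$. At a point under consideration, $G=F_w-F_A$. The function $F_{w'}-F_A$ is an affine minorant of $G$, and its slope differs from $G'$ at that point by at least $\epsilon^{k+1}\ell_i|y_i-y_i'|/2$. We apply Lemma \ref{lem:cvx}(ii) with
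\[
b=\frac{C_KQ^{n-2}|E|}{g_{k+1}\epsilon^{k+1}\ell_i},
\]
and obtain $\int|y_i-y_i'|\,d\xi_i^A\leqslant CQb$ on each line.

The other coordinates of $\xi^A$ lie in $[-Q,Q]$, and $Q^{-(k+1)n}/(g_{k+1}\epsilon^{k+1})=\lambda$. By \eqref{eq:side}, the contribution of these points to \eqref{eq:lateral} is at most
\[
C_KQ^{n-2}\cdot Q^n\cdot Q^{n-2}\lambda|E|\int_{S_j}\frac{f^+}{\ell_i}\,ds\leqslant C_K\lambda Q^{3n-4}|E|=C_K\eta Q^{n-1}|E| .
\]

\textbf{3}. Fix $y^*\in Y^*$ and $1\leqslant j\leqslant n$. Let $B$ be the union of the two components of $Y\setminus\{y^*\}$ that contain $y^*\pm e_j$. Let $\psi$ be the indicator of $\bigcup_{y\in B}[Ay]$ on $\W$. The masses of the inner sites are unchanged, so
\[
E_j(Ay^*)=\int\Big[\psi(w')-\psi(w)+1_{S_j}\big(1_{[Ay^*]}(w')-1_{[Ay^*]}(w)\big)\Big]d\sigma .
\]
The integrand vanishes when neither site is in $[A]$. By (T1), $1_{B\cup\{y^*\}}$ is constant on the vertices of each line parallel to $e_j$, and $1_B$ is constant on the vertices of each line parallel to another axis. So the integrand also vanishes when $w,w'\in[A]$ and the point is not lateral. At a lateral point it vanishes unless $y^*$ lies on the path from $y$ to $y'$, endpoints included. Let $\mathcal L(y^*)$ be the mass of the lateral points with this last property.

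By step 1, the crossings contribute $(1_B(\ea)-1_B(\eb))E+O(\mathcal R)$. By (T2), $1_B(\ea)-1_B(\eb)$ equals $\varsigma_j$ up to a sign that does not depend on $j$. Therefore
\[
\sum_{j=1}^n|E_j(Ay^*)\pm\varsigma_jE|\leqslant C\mathcal R+C\mathcal L(y^*).
\]
By \eqref{eq:lateral}, $\sum_{y^*}\mathcal L(y^*)\leqslant C_K\eta Q^{n-1}|E|$. Since $\#Y^*\geqslant c_KQ^{n-1}$, at least half of the $y^*$ have $\mathcal L(y^*)\leqslant C_K\eta|E|$. Choosing $K$ large and then $\eta$ small gives \eqref{eq:child} for these vertices.

\textbf{4}. For such a vertex, $|E_1(Ay^*)|\geqslant|E|/2$. By Lemma \ref{lem:res}(iii) and step 1,
\[
H_{Ay^*}\leqslant CI_A+\tfrac14H_A\leqslant(2C+\tfrac14C_1)|E|\leqslant(4C+\tfrac12C_1)|E_1(Ay^*)| .
\]
Here $C$ does not depend on $K$. So $Ay^*$ is good provided $C_1\geqslant8C$.

\textbf{5}. It remains to treat $\emptyset$, for which $H_\emptyset\leqslant2g_0h$. The argument of step 1 bounds $I_\emptyset$ by the total mass of the crossings, which is at most $Cg_0h$. Hence $\osc_{[\emptyset]}q\leqslant h/2$ by Lemma \ref{lem:res}(i).

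The vector $q$ is maximal at $o_1^\pm$ and minimal at the other outer sites. So the direct crossings in $S_1$ leave $[\emptyset]$, and the other direct crossings enter it. Call their masses $P_1$ and $P_2$, respectively. By Lemma \ref{lem:cross}, both $P_1-P_2$ and $E_1(\emptyset)+P_1$ are $O(\lambda g_0h)$.

In the box $\{s\in S_j\cap\Pi',\,|\zeta-e_j/2|_\infty\leqslant\frac14\}$, only $o_j^+$ and the inner sites can win, by \eqref{eq:nb}, \eqref{eq:sub} and (C2). The slab $0<U_\emptyset-F_{o_1^+}<h-\max_{[\emptyset]}q$ in the box $j=1$ therefore consists of direct crossings. So does the slab $0<F_{o_2^+}-U_\emptyset<\min_{[\emptyset]}q$ in the box $j=2$. Across the box, $U_\emptyset-F_{o_j^+}$ is monotone and $C\lambda$-Lipschitz in $\zeta_j$, and it vanishes at $\zeta_j=\frac12+O(\eta)$. Thus
\[
P_1+P_2\geqslant cg_0\big(h-\osc_{[\emptyset]}q\big)\geqslant cg_0h/2 .
\]
It follows that $|E_1(\emptyset)|\geqslant cg_0h$, with $c$ independent of $K$. So $\emptyset$ is good for large $C_1$.
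\end{proof}

\section{Potential instability and conversion to maps}

We now convert the exchange of mass into a response of the intercepts to a displacement of the target atoms.

\begin{proposition}[Finite targets]\label{prop:finite}
For every $L\geqslant1$ there are affine functions $\tilde F_v$ and intercepts $\hat q\in[0,h]^\W$ and $\tilde q$ with the following properties.

(i) The cells of the families $F_v+\hat q_v$ and $\tilde F_v+\tilde q_v$ have the same masses. For inner sites, these are also the masses for the zero intercepts. Sites of zero mass are omitted from the second family.

(ii) $\tilde F_v=F_v$, except for at most $Q^{(n-1)L}$ nodes of length $L$. For these, only the $s$-component of the slope changes, by at most $\epsilon^L$.

(iii) The oscillation of $\tilde q-\hat q$ over the outer sites is at least $c_*(\epsilon\,\#Y^*/32)^L$.
\end{proposition}

\begin{proof}
Fix $J$ so large that $h/J$ is a sufficiently small multiple of $(\epsilon\,\#Y^*/32)^L$, and keep the notation of the previous section.

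\textbf{1}. By Proposition \ref{prop:transmit}, there is a set $\mathcal G$ of at least $(\#Y^*/2)^L$ good nodes $v=Ay$ of length $L$ for which $A$ is good and \eqref{eq:child} holds. For $v\in\mathcal G$ consider the change of first moment
\[
B_v=\int_{\{w'=v\}}\bar s\,d\sigma-\int_{\{w=v\}}\bar s\,d\sigma .
\]
By \eqref{eq:ell} and Lemma \ref{lem:cross}, $B_v=\sum_{j\geqslant1}\theta_jE_j(v)+O(\lambda H_v)$. Also $H_v\leqslant2C_1|E_1(A)|$. Hence \eqref{eq:child} gives
\begin{equation}\label{eq:moment}
|B_v|\geqslant\tfrac12|\theta_1-\theta_2|\,|E_1(A)|\geqslant c\,4^{-L}h .
\end{equation}
Let $a=a_*4^{-L}\epsilon^L$, where $a_*\in(0,1)$ is a small constant. Put
\[
\tilde F_v=F_v+a\,\frac{B_v}{|B_v|}\cdot\bar s\quad(v\in\mathcal G),\qquad\tilde F_v=F_v\quad(v\notin\mathcal G).
\]
Then (ii) holds.

\textbf{2}. We estimate $\mathcal E=\int(\max_v\tilde F_v-\tilde F_w)\,d\sigma$. The integrand vanishes outside $\mathcal T$ by (C1), and is at most $2a$ in $\mathcal T$. It is nonzero only where $|D_v|\leqslant2a$ for some $v\in\mathcal G$, with $D_v=\max_{v'\neq v}F_{v'}-F_v$.

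The vector that equals $0$ at $v$ and $\eta\lambda\epsilon^{L+1}$ elsewhere is small. By \eqref{eq:core} applied to it, $D_v\leqslant-\eta\lambda\epsilon^{L+1}$ in the core of $v$. By \eqref{eq:core} applied to the zero vector, $\{D_v\leqslant0\}$ has volume at most $C_*Q^{-Ln}$. Lemma \ref{lem:cvx}(i) now gives
\[
\mathcal E\leqslant C_*\,\#\mathcal G\,a^2\epsilon^{-L}Q^{-Ln}.
\]
In view of \eqref{eq:moment} and $h=h_*Q^{-Ln}$, we can fix $a_*$ independently of $L$ so that
\begin{equation}\label{eq:gain}
a\sum_{v\in\mathcal G}|B_v|-\mathcal E\geqslant c\,\#\mathcal G\,a\,4^{-L}h .
\end{equation}

\textbf{3}. All the mass vectors $M^t$ of Lemma \ref{lem:masses} have the same support, because the outer cells have mass at least $c_*$. Indeed, $o_i^\pm$ wins on $\{s\in\Pi',\,|\zeta|_\infty\leqslant1,\,|\zeta\mp e_i|_\infty\leqslant\frac14\}$. Restricting to this support, let
\[
\Phi(M)=\min_p\Big\{\int\max_v(F_v+p_v)\,d\sigma-M\cdot p\Big\}=\max_\pi\int F_v(x)\,d\pi(x,v),
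\]
where $\pi$ ranges over the couplings of $\sigma$ and $M$. This is Kantorovich duality \cite[Chapters 1 and 2]{Vi}. The minimum is attained, and the minimizers are the intercepts whose cells have masses $M$.

Define $\tilde\Phi$ in the same way from $\tilde F$, and let $\tilde q^t$ be a minimizer for $\tilde\Phi(M^t)$. Put $\Gamma_t=\tilde\Phi(M^t)-\Phi(M^t)$. The coupling induced by $w'$ is optimal for $\Phi(M^J)$ and admissible for $\tilde\Phi(M^J)$. The vector $p=0$ is optimal for $\Phi(M^0)$ and admissible for $\tilde\Phi(M^0)$. Hence
\[
\Gamma_J\geqslant\int(\tilde F_{w'}-F_{w'})\,d\sigma,\qquad\Gamma_0\leqslant\int(\tilde F_w-F_w)\,d\sigma+\mathcal E .
\]
So $\Gamma_J-\Gamma_0$ is at least the left side of \eqref{eq:gain}.

\textbf{4}. Testing $\tilde\Phi(M^{t+1})$ with $\tilde q^t$ and $\Phi(M^t)$ with $q^{t+1}$ gives
\[
\Gamma_{t+1}-\Gamma_t\leqslant(M^{t+1}-M^t)\cdot(q^{t+1}-\tilde q^t).
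\]
The vector $M^{t+1}-M^t$ has sum zero and is supported on the outer sites. Summing over $t$ and using \eqref{eq:step}, we get
\[
c\,\#\mathcal G\,a\,4^{-L}h\leqslant C_*h\Big(\max_t\osc_{\text{outer}}(\tilde q^t-q^t)+\frac hJ\Big).
\]
Since $\#\mathcal G\,a\,4^{-L}\geqslant a_*(\epsilon\,\#Y^*/32)^L$, the choice of $J$ yields (iii) for $\hat q=q^t$ and $\tilde q=\tilde q^t$ with a suitable $t$. Property (i) holds by construction.
\end{proof}

\subsection{Electrical interpretation}

The following picture is not needed for the proof. Regard the intercepts as voltages and the moving mass as current. Over $S_j$, the cells of a node fill a plate that is thin in the direction $z_j$, so only the walls facing that direction carry much current. The path from $\ea$ to $\eb$ keeps changing direction. At each vertex of $Y^*$, the current therefore has to travel inside the cell between the two ends $\theta_1$ and $\theta_2$, which shifts the barycenter. Over $S_0$ the plates are thick, and their walls would short-circuit the path if the source had mass there. This is where \eqref{eq:gap} is used.

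Up to factors $C_{K,\eta}^L$, the last generation consists of $Q^{(n-1)L}$ cells in series, with total mass $Q^{-L}$. Moving each of their atoms by $Q^{-(2n-1)L}$ acts as a battery, and the voltages add up to $Q^{-nL}$.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1}. By \eqref{eq:par}, $\epsilon\,\#Y^*\geqslant c_K\eta^2Q^{-n}$, and $K,\eta$ do not depend on $m$. Choose $m$ so large that $\epsilon\,\#Y^*/32\geqslant Q^{-n-\gamma}$. This fixes $Q$ and $\tau$. With the data of Proposition \ref{prop:finite}, let
\[
u=\max_v(F_v+\hat q_v),\qquad\tilde u=\max_v(\tilde F_v+\tilde q_v),
\]
and let $\mu,\nu$ be their gradient laws under $\rho$. By \eqref{eq:core}, each node of length $L$ has mass at most $CQ^{-Ln}$. Matching corresponding atoms gives
\[
W_p(\mu,\nu)\leqslant\epsilon^L(C_*Q^{-L})^{1/p}\leqslant C_*Q^{-(2n-1+1/p)L}.
\]

\textbf{2}. Put $\delta_v=\tilde q_v-\hat q_v$. There are outer sites $v_1,v_2$, belonging to different axes, such that
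\[
\delta_{v_2}-\delta_{v_1}\geqslant\varrho:=c_*Q^{-(n+\gamma)L}.
\]
Indeed, if the two extreme sites belong to the same axis, we compare both with a third one. We may assume $\varrho\leqslant\lambda/16$.

On the $u$-cell of $v_2$ we have $\tilde u-u\geqslant\delta_{v_2}$. On the $\tilde u$-cell of $v_1$ we have $\tilde u-u\leqslant\delta_{v_1}$. Both cells have mass at least $c_*$, so $\Var_\rho(u-\tilde u)^{1/2}\geqslant c_*\varrho$.

\textbf{3}. Consider the points with $s\in\Pi'$, with $|\zeta_i|\leqslant\frac14$ for the axes other than those of $v_1$ and $v_2$, and with
\[
\lambda/8\leqslant F_{v_1}\leqslant\lambda/4,\qquad0<(F_{v_1}+\hat q_{v_1})-(F_{v_2}+\hat q_{v_2})<\varrho .
\]
They satisfy $|\zeta|_\infty\leqslant1$, and by \eqref{eq:sigma} they have mass at least $c_*\varrho$. At these points the inner functions are $O(\eta\lambda)$ and the other outer functions are negative. So $v_1$ wins for $u$, whereas $v_2$ beats $v_1$ for $\tilde u$. The slope of $v_1$ is at distance at least $c_*$ from all other slopes in either family. Hence
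\[
\|\nabla u-\nabla\tilde u\|_{L^2(\rho)}^2\geqslant c_*\varrho .
\]

\textbf{4}. Undo the affine change of variables, and divide $u$ and $\tilde u$ by a common Lipschitz bound, which is independent of $L$. This proves the three estimates. Taking $p=2$ and letting $L\to\infty$ gives the bounds on $\alpha(\rho)$ and $\beta(\rho)$.
\end{proof}

\section{Sources with a gap}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
\textbf{1}. Take two points of the support whose segment meets an open ball of zero mass. Arbitrarily near each of them there is a continuity point of $f$ at which $f>0$. So there is a line that passes, in order, through a ball where $f\geqslant c>0$, the ball of zero mass, and another ball where $f\geqslant c$. By Fubini's theorem, after a small translation of the line, $f$ is continuous at almost every point of it and vanishes almost everywhere on the middle piece.

The support of the measure $f\,dt$ on this line then has a bounded complementary interval $(a,b)$. Given $\tau>0$, let $\iota$ map $[-1,1]$ onto $[a-\delta,b+\delta]$, with $\delta>0$ so small that $\iota(V_0)\subset(a,b)$. The left side of \eqref{eq:gap} is zero and the right side is positive. Thus $\rho$ has a $(2,\tau)$-gap for every small $\tau$. Apply Theorem \ref{thm:main} and let $\gamma\to0$.

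\textbf{2}. The uniform measure on $\Omega$ has an almost everywhere continuous density and support $\overline\Omega$. If $\overline\Omega$ is not convex, both estimates fail by step 1. If it is convex, then $\rho$ is uniform on a convex body, and both estimates hold by \cite[Theorem 1.1 and Proposition 5.1]{OA}; see also \cite{LMa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Fix a small $\tau>0$. In each case we verify \eqref{eq:gap} and apply Theorem \ref{thm:main}.

For (i), take $n=2$ and $\iota(\bar s)=R\bar se_1$. Then $f\circ\iota$ is proportional to $e^{-R^2(\bar s-1)^2/2}+e^{-R^2(\bar s+1)^2/2}$. The ratio of the integrals over $V_0$ and $V_j$ tends to zero as $R\to\infty$.

For (ii) and (iii), note that $d\geqslant n+d_n$ and that $\sup_{V_0}|\bar s|<1$. In (ii) take $\iota(\bar s)=(\bar s/2,0)$. Then $f\circ\iota$ is proportional to $e^{R'|\bar s|^2}$ with $R'\to\infty$ as $R\to\infty$, and again the ratio tends to zero.

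In (iii) take $\iota(\bar s)=(t\bar s,0)$, where $a<t<b$ and $t\sup_{V_0}|\bar s|<a$. The left side of \eqref{eq:gap} vanishes and the right side is positive. Since $\tau$ is arbitrary, we may let $\gamma\to0$.
\end{proof}

\subsection{Dimension dependence}

Let $d\geqslant4$ and let $\rho$ be uniform on a spherical shell. Combining Theorem \ref{thm:smooth} with the general estimates of \cite{Me,LMe} recalled in the introduction gives
\[
\frac14\leqslant\alpha(\rho)\leqslant\frac14+\frac1{4(4d-9)},\qquad\frac12\leqslant\beta(\rho)\leqslant\frac12+\frac1{2(4d-9)} .
\]
Up to an arbitrarily small error in the upper bounds, the same holds for the density proportional to $e^{R|x|^2}$ on the unit ball when $R$ is large. So $1/4$ and $1/2$ are the best dimension-free $W_2$ exponents even among analytic, positive, radial densities on a ball. For the density proportional to $e^{-R|x|^2}$ on the same ball, the exponents $1/3$ and $1$ hold \cite{Ru,LMa}.

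We do not prove that our upper bounds are attained in a fixed dimension. The construction needs two directions transverse to the gap, so it also leaves open whether smooth positive densities in the plane satisfy the one-third estimate.

\appendix

\section{Construction of the tree}\label{app:tree}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
\textbf{1}. Let $\mathcal D=\{X\in\Z^n:\sum_iX_i\in\{0,1\}\}$. Call $\sum_iX_i$ the \emph{level} of $X$, and join two points of $\mathcal D$ at distance one. An axis-parallel line that meets $\mathcal D$ meets it in two points, one of each level, and they are joined.

The coordinates $t=X_1-X_2$ and $p=(X_3,\dots,X_n)$ identify $\mathcal D$ with $\Z\times\Z^{n-2}$. The level is the parity of $t+\sum_ip_i$. The point $(t,p)$ is joined to $(t\pm1,p)$. For each $i\geqslant3$ it is also joined to $(t,p+e_i)$ if its level is $0$, and to $(t,p-e_i)$ if its level is $1$.

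List the $m^{n-2}$ points of $\{0,2,\dots,2m-2\}^{n-2}$ in back-and-forth order, so that consecutive points differ by some $\pm2e_i$ and the last coordinate never decreases. Put $N=K^2m$. We form a path in $\mathcal D$ that runs along the rows $\{p=\text{const}\}$ in this order, with $t$ alternately increasing and decreasing. It starts at $t=-N$ and, since $m$ is odd, it can end at $t=N$. Consecutive rows $p$ and $p+2e_i$ are connected, in the required direction and on the required side, by
\[
(\pm(m-1),p),\quad(\pm(m-1),p+e_i),\quad(\pm m,p+e_i),\quad(\pm m,p+2e_i).
\]
For $n=2$ there is a single row. The two middle points are the only points of the path with second component $p+e_i$, and no point of the path has two odd entries in its second component. The description of the neighbours then shows that the path is induced: two of its points are joined in $\mathcal D$ only if they are consecutive.

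\textbf{2}. Map the path to $\Z^n$ by
\[
X\mapsto y^0+(3K^2X_1,3X_2,\dots,3X_n),\qquad y^0=\Big(-\frac Q2+\frac Q{2K}\Big)(e_1+e_2).
\]
Let $\ea$ and $\eb$ be the images of its first and last points. Let $Y^*$ consist of the images of the row points with $t$ odd and $|t|\leqslant m-2$. Such a point $X$ has level $1$, and its neighbours on the path are $X-e_1$ and $X-e_2$.

For each $y\in Y^*$ add the vertices $y\pm e_i$. The vertices $y-e_1$ and $y-e_2$ subdivide the two edges at $y$, and the others are attached to $y$ as leaves. This defines the tree $Y$. We have $\#Y^*=(m-1)m^{n-2}$ and $\#Y\leqslant CK^2m^{n-1}\leqslant Q^{n-1}$. Since $|X|_\infty\leqslant N$ on the path for large $K$, (T4) holds.

\textbf{3}. Relative to $y^0$, the original vertices have all coordinates divisible by $3$. An added vertex $y\pm e_i$ fails this in the $i$-th coordinate only. This gives (T2).

Two points of $Y^*$ never lie on a common axis-parallel line, as both have level $1$. Hence $y\pm e_i$ is the only vertex on its line in any direction other than $e_i$. Every other line that contains a vertex carries at most two original vertices, which are consecutive on the path. If one of them is some $y\in Y^*$, it also carries the two vertices added next to $y$ in that direction. This gives (T1).

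\textbf{4}. The function $y_1/K^2+y_2+\dots+y_n$ oscillates by at most $4$ on $Y$. So if $y-y'$ is not a multiple of $e_j$, then $|y-y'|_\infty\leqslant C_K\max_{i\neq j}|y_i-y_i'|$. Moreover $X_n$ is monotone along the path, and takes each value at most $C_KQ^{n-2}$ times. Thus $\dist(y,y')\leqslant C_KQ^{n-2}|y-y'|_\infty$, and (T3) follows.

\textbf{5}. The first point of the path has level $1$, because $N$ is odd. Consider another point of the first row with $t<-m$. It has the same $p$. Its coordinate $X_2$ is smaller by at least $1$, and by at least the difference of the coordinates $X_1$. For all the remaining vertices $y$,
\[
\ea_2-y_2\geqslant cN,\qquad|\ea_1-y_1|\leqslant CK^2N,\qquad|\ea_i-y_i|\leqslant Cm\quad(i\geqslant3).
\]
This proves the first half of (T5). For the points of the last row with $t>m$, the same argument applies with $X_1$ and $X_2$ exchanged. For the remaining vertices, $\eb_1-y_1\geqslant cK^2N$ and $|\eb_i-y_i|\leqslant CN$ for $i\geqslant2$. This proves the second half.
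\end{proof}

\section{Two estimates for convex functions}

\begin{lemma}\label{lem:cvx}
(i) Let $D:\R^d\to\R$ be convex, with $D(x_0)\leqslant-b<0$. For $0\leqslant t\leqslant b/2$,
\[
|\{|D|\leqslant t\}|\leqslant C_d\,\frac tb\,|\{D\leqslant0\}| .
\]

(ii) Let $G:\R\to\R$ be convex, let $b>0$, and let $P\geqslant0$ be measurable on a set $Z$ of differentiability points of $G$. Suppose that for each $t\in Z$ there is an affine minorant of $G$ with slope $G'(t)\pm P(t)$, whose value at $t$ is at least $G(t)-bP(t)$. Then $\int_ZP\,dt\leqslant8b\osc G'$.
\end{lemma}

\begin{proof}
For (i), use dilations centred at $x_0$. By convexity, $\{D\leqslant t\}$ lies in the dilate of $\{D\leqslant0\}$ by $1+t/b$. Likewise $\{D<-t\}$ contains the dilate of $\{D<0\}$ by $1-t/b$. The sets $\{D\leqslant0\}$ and $\{D<0\}$ have the same volume, and the bound follows.

For (ii), suppose the slope is $G'(t)+P(t)$. Evaluating the minorant at $t+2b$ gives
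\[
bP(t)\leqslant G(t+2b)-G(t)-2bG'(t)\leqslant2b\big(G'(t+2b)-G'(t)\big).
\]
The other sign is symmetric. In both cases $P(t)\leqslant2(G'(t+2b)-G'(t-2b))$ for almost every $t\in Z$. It remains to integrate over $\R$.
\end{proof}

\end{document}
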